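\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=22mm,right=18mm,top=20mm,bottom=27mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Small-ball estimates and Fourier decay of polynomial pushforwards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a log-concave probability measure on $\R^n$ and let $f$ be a
polynomial of degree at most $d$. Glazer and Mikulincer conjectured that a
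small-ball estimate of order $\alpha<1$ for $\mu\circ f^{-1}$ forces its
Fourier transform to decay with the same order, uniformly in $n$. We disprove
this conjecture and find the order of decay that does follow. Namely, a
small-ball estimate of order $\alpha$ implies
\[
\Bigl|\int_{\R^n}e^{i\xi f}\,d\mu\Bigr|\le C|\xi|^{-\beta}
\quad\text{for every}\quad \beta<\frac{2\alpha}{2+\alpha},
\]
with $C$ independent of $n$. No larger threshold is valid for all degrees,
even for uniform measures on planar convex bodies. We obtain the same order of
Nikolskii--Besov regularity for the density of $\mu\circ f^{-1}$.

The proof adapts the localization scheme of Kosov and Zhukova. The main
difficulty is that a small-ball estimate consists of infinitely many integral
inequalities, while localization preserves only finitely many. We overcome it
by showing that, in any fixed dimension, the image measure is regular away
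from a finite set whose cardinality does not depend on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

The values of a nonconstant polynomial of a log-concave random vector cannot
cluster too tightly, no matter how many variables are involved. For the
probabilities of short intervals, this was proved by Carbery and Wright
\cite{CW} and by Nazarov, Sodin, and Volberg \cite{NSV}. For the smoothness of
the density, and hence for the Fourier transform, it was proved by Kosov
\cite{Kos}. These results describe the worst polynomials of a given degree.
The present paper determines how much regularity is gained when a polynomial
is known to cluster less than the worst ones.

We write $\mathcal P_d(\R^n)$ for the space of real polynomials of degree at
most $d$ on $\R^n$, and $\mu\circ f^{-1}$ for the image of a measure $\mu$
under $f$. Log-concave measures are always probability measures.

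\subsection{Small-ball estimates and Fourier decay}

For a probability measure $\nu$ on $\R$, set
\[
L(\nu,s):=\sup_{y\in\R}\nu\bigl([y-s,y+s]\bigr),
\qquad
\widehat\nu(\xi):=\int_\R e^{i\xi y}\,\nu(dy).
\]
Call a function $\varphi\in C_b^\infty(\R)$ \emph{$t$-admissible} if
$\|\varphi\|_\infty\le t$ and $\|\varphi'\|_\infty\le1$, and set
\[
\sigma(\nu,t):=\sup\Bigl\{\int_\R\varphi'\,d\nu\colon
\varphi\text{ is $t$-admissible}\Bigr\}.
\]
For $0<\beta<1$, the bound $\sigma(\nu,t)\le Ct^\beta$ means that $\nu$ has a
density in the Nikolskii--Besov space $B^\beta_{1,\infty}(\R)$, see
\cite{Kos,KZ}. The test functions $\xi^{-1}\sin(\xi y+\theta)$ show that
\begin{equation}\label{eq-fourier}
|\widehat\nu(\xi)|\le\sigma\bigl(\nu,|\xi|^{-1}\bigr).
\end{equation}
In turn, Fourier decay of order $\beta<1$ gives $L(\nu,s)\le Cs^\beta$ by
Esseen's inequality. For general measures, a small-ball estimate gives no
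Fourier decay at all.

Now let $\mu$ be log-concave and let $f\in\mathcal P_d(\R^n)$ have positive
variance. Kosov \cite{Kos} proved that
\begin{equation}\label{eq-kosov}
\sigma(\mu\circ f^{-1},t)\le C(d)\bigl(\Var_\mu(f)\bigr)^{-\frac1{2d}}\,t^{1/d}
\quad\forall t>0.
\end{equation}
Glazer and Mikulincer \cite[Proposition~1.1]{GM} deduced that small-ball
estimates and Fourier decay of order $1/d$ are equivalent, with constants
independent of $n$. They proposed that the same holds for better exponents.

\begin{conjecture}[{\cite[Conjecture~1.7]{GM}}]\label{conj}
Let $\mu$ be a log-concave measure on $\R^n$, let $f$ be a polynomial of
degree $d$, and let $\nu=\mu\circ f^{-1}$. If $\alpha\in(\frac1d,1)$ and
$L(\nu,s)\le Ms^\alpha$ for all $s>0$, then
\[
|\widehat\nu(\xi)|\le C(M,d)|\xi|^{-\alpha}\quad\forall\xi\ne0.
\]
\end{conjecture}

Two known facts point in this direction. For smooth measures, the local
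small-ball exponent of a polynomial is the minimum of $1$ and its oscillation
index, see \cite[Section~1.5.3]{GM}. For the uniform measure on a cube, Basu,
Guo, Zhang, and Zorin-Kranich \cite{BGZZ} proved that
$|\widehat\nu(\xi)|\le C(n,d)L(\nu,|\xi|^{-1})$. The first fact is asymptotic,
and the constant in the second depends on $n$. For general log-concave
measures, we know of no earlier result that derives any order of decay better
than $1/d$ from the hypothesis of the conjecture.

\subsection{Failure of the conjecture}

Conjecture~\ref{conj} is false already in the plane. We denote by $\mu_K$ the
uniform probability measure on a convex body $K$.

\begin{theorem}\label{th-examples}
{\rm(i)} Let $m\ge2$ be an integer, let $\frac1m<\alpha\le1$, and define
$\beta_m<\alpha$ by
\[
\frac1{\beta_m}=\frac1\alpha+\frac12-\frac1{2m\alpha}.
\]
There exist convex bodies $K_j\subset\R^2$, polynomials $f_j$ of degree $2m$,
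and numbers $\xi_j\to\infty$ such that the measures
$\nu_j=\mu_{K_j}\circ f_j^{-1}$ satisfy
\[
L(\nu_j,s)\le10s^\alpha\quad\forall s>0
\qquad\text{and}\qquad
|\widehat\nu_j(\xi_j)|\ge\tfrac1{12}\,\xi_j^{-\beta_m}.
\]

{\rm(ii)} Let $f(x,y)=(y-x^2)^2+x^7$. There exists a convex body
$K\subset\R^2$ such that $\nu=\mu_K\circ f^{-1}$ satisfies
\[
\sup_{s>0}s^{-9/14}L(\nu,s)<\infty
\qquad\text{and}\qquad
\limsup_{\xi\to\infty}\xi^{5/8}|\widehat\nu(\xi)|>0.
\]
\end{theorem}

Part~(i) refutes the conjecture for every even $d\ge4$ and every
$\alpha\in(\frac2d,1)$. Since $\frac58<\frac9{14}$, part~(ii) shows that it
remains false if the constant is allowed to depend on $\mu$ and $f$.

In both examples the boundary of the body oscillates around a parabola, with
height $\varepsilon$ and period of order $\sqrt\varepsilon$. This is the
shortest period that convexity permits. The same scaling is familiar from
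Jarn\'ik's convex curves with many lattice points \cite{Jar}.

\subsection{The dimension-free estimate}

Our main result shows that nothing worse than these examples can happen in any
dimension. It needs a small-ball estimate at one scale only.

\begin{theorem}\label{th-main}
Let $d\ge2$ and $\eta\in(0,1)$. There is a constant $C(d,\eta)$ with the
following property. If $n\in\mathbb N$, $\mu$ is a log-concave measure on
$\R^n$, $f\in\mathcal P_d(\R^n)$, and $s>0$ and $q\in(0,1]$ satisfy
$L(\mu\circ f^{-1},s)\le q$, then
\[
\sigma\bigl(\mu\circ f^{-1},s\sqrt q\,\bigr)\le C(d,\eta)\,q^{1-\eta}.
\]
\end{theorem}

\begin{corollary}\label{cor-main}
Let $d\ge2$, $0<\alpha\le1$, and $0<\beta<\frac{2\alpha}{2+\alpha}$. Let $\mu$
be a log-concave measure on $\R^n$, let $f\in\mathcal P_d(\R^n)$, and suppose
that $\nu=\mu\circ f^{-1}$ satisfies $L(\nu,s)\le Ms^\alpha$ for all $s>0$.
Then
\[
\sigma(\nu,t)\le C(d,\alpha,\beta)M^{\beta/\alpha}t^\beta
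\qquad\text{and}\qquad
|\widehat\nu(\xi)|\le C(d,\alpha,\beta)M^{\beta/\alpha}|\xi|^{-\beta}
\]
for all $t>0$ and $\xi\ne0$.
\end{corollary}

The exponent does not involve the degree, and it improves on
\eqref{eq-kosov} as soon as $\alpha>\frac2{2d-1}$. For example, if the density
of $\mu\circ f^{-1}$ is bounded, then it belongs to $B^\beta_{1,\infty}(\R)$
for every $\beta<\frac23$.

\begin{remark}
The exponents $\beta_m$ of Theorem~\ref{th-examples} tend to
$\frac{2\alpha}{2+\alpha}$ as $m\to\infty$. Hence, for every $\alpha$, the
threshold in Corollary~\ref{cor-main} is the best one that is valid for all
degrees. For the same reason, $\sqrt q$ in Theorem~\ref{th-main} cannot be
replaced by $q^\theta$ with a fixed $\theta<\frac12$. We do not treat the
endpoint $\beta=\frac{2\alpha}{2+\alpha}$, and we do not determine the best
exponent for a fixed degree. In particular, our examples do not cover
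$d\le3$.
\end{remark}

\subsection{Strategy of the proof}

We follow the scheme by which Kosov and Zhukova \cite{KZ} obtained
dimension-free estimates for vector-valued polynomial mappings. They encode
their hypothesis in finitely many integrals. The number of these integrals is
dictated by an algebraic theorem, that of Perron, and does not depend on $n$.
The localization theorem of Fradelizi and Gu\'edon \cite{FG} then preserves
all of them while reducing to a space of bounded dimension, where constants
may depend on the dimension freely.

Our hypothesis is one integral inequality for each interval, and the localized
measure may violate any of them that was not imposed. To select finitely many,
we prove that, in fixed dimension, the image measure is regular away from a
finite set $A\subset\R$, and that the cardinality of $A$ has a bound $N_0$
independent of the dimension. Here a structure theorem of Kane
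\cite{Kane14,Kane17} takes the place of Perron's theorem. We then cut the
integral to be estimated into $2N_0+1$ equal parts according to the value of
$f$, and impose each part as a constraint. The set $A$ of the localized
measure is not known in advance, but it must miss one of the parts. To
estimate that part we need the small-ball hypothesis only around the cut
points.

In fixed dimension, we integrate by parts along curves of bounded curvature
supplied by the Yomdin--Gromov lemma. The square root in
Theorem~\ref{th-main} appears because the points of a convex body that lie on
chords of length $\delta$ occupy a volume of order at most $\delta^2$.

\subsection{An application in probability}

For random variables $X$ and $Y$, let $d_{\rm TV}(X,Y)$ be the supremum of
$|\mathbb Eu(X)-\mathbb Eu(Y)|$ over $u\in C_0^\infty(\R)$ with
$\|u\|_\infty\le1$. Let $d_{\rm KR}(X,Y)$ be the same supremum under the
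additional restriction $\|u'\|_\infty\le1$. For polynomials of degree at most
$d$ in log-concave vectors, with variances bounded below,
\eqref{eq-kosov} gives $d_{\rm TV}\le Cd_{\rm KR}^{1/(d+1)}$, see \cite{Kos}.
A small-ball estimate removes the degree from this exponent.

\begin{corollary}\label{cor-tv}
Let $d,\alpha,\beta,M$ be as in Corollary~\ref{cor-main}. If the laws of $X$
and $Y$ are both of the form described there, possibly with different $n$,
$\mu$, and $f$, then
\[
d_{\rm TV}(X,Y)\le C(d,\alpha,\beta,M)\,d_{\rm KR}(X,Y)^{\frac\beta{1+\beta}}.
\]
\end{corollary}

For bounded densities, every exponent below $\frac25$ is thus allowed.

\subsection{Notation}

We write $B$ for the open Euclidean unit ball, $\lambda_n$ for Lebesgue
measure, $\gamma_n$ for the standard Gaussian measure, $I_E$ for the indicator
of $E$, and $|I|$ for the length of an interval $I$. For a mapping
$p\colon\R^n\to\R^m$ with Jacobian matrix $J_p$, we set
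$\Delta_p=\det(J_pJ_p^*)$. This is the sum of the squares of the $m\times m$
minors of $J_p$.

A semialgebraic set has complexity at most $N$ if it can be described by at
most $N$ polynomials of degree at most $N$ in at most $N$ variables. The
complexity of a mapping is that of its graph. We use the following standard
facts \cite{BCR}. Boolean operations, projections, compositions, and
differentiation preserve bounded complexity. A set of bounded complexity has
boundedly many connected components, each of bounded complexity. A function of
one variable of bounded complexity is smooth and monotone on each interval of
a partition of its domain into boundedly many intervals and points.

The letters $C$ and $c$ denote positive constants whose values may vary. The
parameters on which they depend are specified in each proof.

\subsection{Structure of the paper}

Section~\ref{sect-prelim} contains the integration by parts for polynomials of
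the form $h(p)$. In Section~\ref{sect-count}, we apply it to an arbitrary
polynomial in fixed dimension and bound the number of exceptional values.
Theorems~\ref{th-main} and~\ref{th-examples} are proved in
Section~\ref{sect-main}, and Corollary~\ref{cor-tv} in
Section~\ref{sect-probab}.

\section{Preliminary dimension-dependent estimates}\label{sect-prelim}

\subsection{Short chords of a convex set}

The first lemma applies to chords that are allowed to bend slightly.

\begin{lemma}\label{lem-chords}
Let $K\subset\R^N$ be an open convex set with $rB\subset K\subset B$, and let
$\delta>0$. There is a Borel set $E\subset K$ with
$\lambda_N(E)\le C(N)\delta^2/r$ that contains every $x\in K$ for which one
can find a vector $v$, numbers $a_+,a_-\in[0,1]$, and points
$x_+,x_-\notin K$ such that
\[
|v|\le\delta\quad\text{and}\quad|x_\pm-(x\pm a_\pm v)|\le\delta^2.
\]
\end{lemma}

\begin{proof}
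Let $G$ be the Minkowski functional of $K$. It is convex, positively
homogeneous, and $r^{-1}$-Lipschitz, and $K=\{G<1\}$. For $b>0$, put
\[
S_b(x):=\sum_{i=1}^N\bigl(G(x+be_i)+G(x-be_i)-2G(x)\bigr).
\]
Each summand is nonnegative and nondecreasing in $b$. Take $b=\sqrt N\delta$
and
\[
E:=\{x\in K\colon 1-G(x)\le\delta^2/r+S_b(x)\}.
\]

Let $x$ be as in the statement, and let $w$ be a subgradient of $G$ at $x$.
The function $H(z)=G(x+z)-G(x)-\langle w,z\rangle$ is convex and nonnegative.
The ball $\{|z|\le\delta\}$ lies in the convex hull of the points $\pm be_i$,
so $H\le S_b(x)$ on this ball. Choose the sign for which $z=\pm a_\pm v$
satisfies $\langle w,z\rangle\le0$. Then
\[
1\le G(x_\pm)\le G(x+z)+\delta^2/r\le G(x)+S_b(x)+\delta^2/r,
\]
and hence $x\in E$.

If $\ell\in[1,2]$ and $z\in\ell E$, then, by homogeneity,
\[
0\le\ell-G(z)\le2\delta^2/r+S_{2b}(z).
\]
Therefore, by Fubini's theorem,
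\[
\lambda_N(E)\le\int_1^2\lambda_N(\ell E)\,d\ell
\le\int_{[-2,2]^N}\bigl(2\delta^2/r+S_{2b}(z)\bigr)\,dz.
\]
The $i$th summand of $S_{2b}(z)$ equals $\Theta(z)-\Theta(z-2be_i)$, where
$\Theta(z)=G(z+2be_i)-G(z)$ satisfies $|\Theta|\le2b/r$. Its integral in $z_i$
over $[-2,2]$ is a difference of two integrals of $\Theta$ over intervals of
length $2b$, and so is at most $8b^2/r$. The volume bound follows.
\end{proof}

\subsection{Parametrization by the values of a polynomial}

A \emph{basic cell} in $\R^N$ is a product of $N$ factors, each equal to
$(0,1)$ or to $\{0\}$. A continuous mapping $\Phi$ from a basic cell to $\R^N$
is \emph{cellular} if each $\Phi_i$ depends only on the first $i$ variables
and is strictly increasing in the $i$th one. Such a mapping is injective. We
need the algebraic lemma of Yomdin \cite{Yom} and Gromov \cite{Gro} in the
form given by Binyamini and Novikov.

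\begin{theorem}[see \cite{BN}]\label{th-YG}
Every semialgebraic set $X\subset(0,1)^N$ is the union of the images of
finitely many semialgebraic cellular $C^3$ mappings whose partial derivatives
of order at most $3$ are bounded by $1$. The number and the complexity of
these mappings are bounded in terms of the complexity of $X$.
\end{theorem}

\begin{lemma}\label{lem-charts}
For $m,d\in\mathbb N$, there is a number $N=N(m,d)$ with the following
property. For every $h\in\mathcal P_d(\R^m)$ and $R\ge1$, there is a set
$A\subset\R$ with at most $N$ points such that every interval
$I=(y_0,y_0+|I|)$ with $|I|\le\dist(I,A)$ admits at most $N$ injective
semialgebraic $C^3$ mappings
\[
z_j\colon(0,1)\times(0,1)^{m-1}\to\R^m
\]
of complexity at most $N$ for which:
\begin{enumerate}
\item $h(z_j(\tau,u))=y_0+|I|\tau$;
\item the partial derivatives of $z_j$ of order at most $3$ are bounded by
$NR$;
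\item the images of the $z_j$ cover $\{z\in[-R,R]^m\colon h(z)\in I\}$ up to a
null set.
\end{enumerate}
\end{lemma}

\begin{proof}
Constants in this proof depend only on $m$ and $d$. Rescale the graph
$\{(h(z),z)\colon z\in[-R,R]^m\}$ affinely, coordinate by coordinate, into
$(0,1)^{1+m}$, apply Theorem~\ref{th-YG}, and undo the rescaling. If the first
factor of a cell is $\{0\}$, then $h$ is constant on its image, and we put
this value into $A$. Cells of dimension less than $m$ cover only a null set of
points $z$, and we discard them. The remaining mappings have the form
\[
(0,1)\times(0,1)^{m-1}\ni(v,u)\mapsto\bigl(y(v),z(v,u)\bigr),
\]
where $y$ is strictly increasing and $h(z(v,u))=y(v)$. In particular, $z$ is
injective. Its derivatives of order at most $3$ are bounded by $CR$.

Let $v(y)\in(0,1)$ be the inverse function of $y(v)$. Add to $A$ the endpoints
of its domain, and boundedly many further points such that, between
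consecutive points of $A$, the function $v$ is smooth and $v',v'',v'''$ are
monotone. If $|g|\le M$ on $[y-\rho,y+\rho]$ and $g'$ is monotone there, then
$|g'(y)|\le2M/\rho$, because $|g'|\ge|g'(y)|$ on one half of the interval.
Applying this three times, we obtain
\[
|v^{(k)}(y)|\le C\dist(y,A)^{-k},\quad k=1,2,3.
\]

An interval $I$ as in the statement either lies in the domain of $v$ or is
disjoint from it. In the first case we take the mapping
$(\tau,u)\mapsto z\bigl(v(y_0+|I|\tau),u\bigr)$. Property~(2) follows from the
chain rule, since $|I|\le\dist(I,A)$. The other properties are clear.
\end{proof}

\subsection{Integration by parts along curves}

In the next lemma, polynomials on $\R^n$ are also regarded as functions on
$\R^{n+1}$ that do not depend on $x_{n+1}$. Note that the bound on the
cardinality of $A$ does not involve $n$.

\begin{lemma}\label{lem-curves}
Let $1\le m\le n$, let $p=(p_1,\ldots,p_m)$ with $p_j\in\mathcal P_d(\R^n)$
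and $\|p_j\|_{L^2(\gamma_n)}\le1$, let $h\in\mathcal P_d(\R^m)$, and put
$f_0=h(p)$. There is a set $A\subset\R$ with at most $N(m,d)$ points for which
the following holds.

Let $K\subset\R^{n+1}$ be an open convex set with $rB\subset K\subset B$, let
$\omega\colon\R\to[0,W]$ be a Borel function, and let
$\mu_0=I_K(x)\omega(x_{n+1})\,dx$. For $\kappa\in(0,1]$, let $\mathcal G$ be
the set where some $m\times m$ minor of $J_p$ is at least $\kappa$ in absolute
value. Let $I$ be a bounded open interval with $\frac12\le|I|\le\dist(I,A)$,
and let $I'$ be a subinterval of its middle third. If $0<t\le c(n,d)\kappa^2$
and $\varphi$ is $t$-admissible, then
\[
\biggl|\int_{\mathcal G\cap\{f_0\in I'\}}\varphi'(f_0)\,d\mu_0\biggr|
\le\frac{C(n,d)}{\kappa^3}\biggl(\frac{Wt^2}r+\frac{\mu_0(f_0\in I)}{|I|}\biggr).
\]
\end{lemma}

\begin{proof}
Constants in this proof depend only on $n$ and $d$. All norms on
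$\mathcal P_d(\R^n)$ are equivalent, so $p$ and its derivatives are bounded on
$2B$ by some $R=R(n,d)\ge1$. Lemma~\ref{lem-charts}, applied to $h$ and $R$,
gives the set $A$ and the mappings $z_j$ for $I=(y_0,y_0+|I|)$.

\smallskip
{\bf Step 1.}
Assign to each $x\in B\cap\mathcal G\cap\{f_0\in I'\}$ the first minor of
absolute value at least $\kappa$, and the first $z_j$ whose image contains
$p(x)$. Such a $z_j$ exists for almost every $x$, since $p$ is a submersion on
$\mathcal G$. This splits the domain of integration, up to a null set, into at
most $C$ semialgebraic sets of complexity at most $C$. It suffices to estimate
the integral over one of them, say $U$, with minor $D$ and mapping $z$.

Write $x=(x',x'')$, where $x'\in\R^m$ consists of the variables of the minor
$D$. The variable $x_{n+1}$ is part of $x''$. Put
\[
\Omega:=\{x\in2B\colon|D(x)|>\kappa/2\},
\qquad
\Omega':=\Omega\cap p^{-1}\bigl(z((0,1)^m)\bigr).
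\]
Then $U\subset\Omega'\subset\{f_0\in I\}$.

\smallskip
{\bf Step 2.}
Fix $u\in(0,1)^{m-1}$ and $x''$, and consider the set
\[
\{(\tau,x')\colon\tau\in(0,1),\ (x',x'')\in\Omega,\ p(x',x'')=z(\tau,u)\}.
\]
By the implicit function theorem, each of its connected components is the
graph of a $C^3$ function of $\tau$ on an open interval. We obtain at most $C$
curves $\Gamma\colon T_\Gamma\to\Omega$, each semialgebraic of complexity at
most $C$. Along each curve, $x''$ is constant and
$f_0(\Gamma(\tau))=y_0+|I|\tau$. Differentiating the identity
$p(\Gamma(\tau))=z(\tau,u)$ twice and using
$\|(\partial_{x'}p)^{-1}\|\le C/\kappa$ on $\Omega$, we get
\begin{equation}\label{eq-curvature}
|\Gamma'|\le C\kappa^{-1},\qquad|\Gamma''|\le C\kappa^{-3}.
\end{equation}

Suppose that $\Gamma(\tau_0)\in U$. Then $\tau_0\in[\frac13,\frac23]$,
$|\Gamma(\tau_0)|<1$, and $|D(\Gamma(\tau_0))|\ge\kappa$. By
\eqref{eq-curvature}, during a time $c\kappa^2$ the curve stays in the compact
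subset $\{|x|\le\frac32,\ |D|\ge\frac34\kappa\}$ of $\Omega$, so it can be
continued. Hence
\begin{equation}\label{eq-continue}
\Gamma(\tau_0)\in U\quad\Longrightarrow\quad
[\tau_0-t,\tau_0+t]\subset T_\Gamma.
\end{equation}

Let $J(\tau,u)$ be the Jacobian determinant of $z$, and put
$F_\Gamma(\tau):=|J(\tau,u)|/|D(\Gamma(\tau))|$. Applying the area formula
first to $x'\mapsto p(x',x'')$ and then to $z$, we find that, for every
bounded Borel function $\Theta$,
\begin{equation}\label{eq-area}
\int_{\Omega'}\Theta\,dx
=\iint\sum_\Gamma\int_{T_\Gamma}\Theta(\Gamma(\tau))F_\Gamma(\tau)\,d\tau\,du\,dx''.
\end{equation}

\smallskip
{\bf Step 3.}
Fix a curve $\Gamma$. We estimate the integral of
$\varphi'(y_0+|I|\tau)F_\Gamma(\tau)$ over $T\cap\Gamma^{-1}(U)$, where $T$ is
a connected component of the open set $\Gamma^{-1}(K)$ that meets
$\Gamma^{-1}(U)$.

Suppose first that $|T|<t$. By \eqref{eq-continue}, both endpoints of $T$ lie
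in $T_\Gamma$, so $\Gamma$ maps them outside $K$. By \eqref{eq-curvature} and
Taylor's formula, each point $\Gamma(\tau)$ with $\tau\in T$ satisfies the
condition of Lemma~\ref{lem-chords} with $v=t\Gamma'(\tau)$ and
$\delta=Ct\kappa^{-3/2}$. Thus $\Gamma(T)\subset E$, where $E$ depends only on
$K$ and $\delta$, and
\begin{equation}\label{eq-E}
\lambda_{n+1}(E)\le Ct^2\kappa^{-3}/r.
\end{equation}
For such components we simply use $|\varphi'|\le1$.

Suppose now that $|T|\ge t$. The set $T\cap\Gamma^{-1}(U)$ splits into at most
$C$ intervals and points, on each of which $F_\Gamma$ is monotone. Since
$\|\varphi\|_\infty\le t$, the second mean value theorem gives
\[
\biggl|\int_{T\cap\Gamma^{-1}(U)}\varphi'(y_0+|I|\tau)F_\Gamma(\tau)\,d\tau\biggr|
\le\frac{Ct}{|I|}\sup_TF_\Gamma\le\frac{Ct}{\kappa|I|}\sup_T|J|.
\]
Since $|\partial_\tau^2J|\le C$, on each subinterval of $T$ of length $t$ the
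function $J$ is within $Ct^2$ of an affine function. The supremum of the
modulus of an affine function on an interval is at most a constant times the
average of this modulus. As $|J|\le CF_\Gamma$ and $t\le|T|$, we obtain
\[
\sup_T|J|\le C\biggl(\frac1t\int_T|J|\,d\tau+t^2\biggr)
\le C\biggl(\frac1t\int_TF_\Gamma\,d\tau+t|T|\biggr).
\]
Summing over all components $T$, we arrive at
\[
\biggl|\int_{\Gamma^{-1}(U\cap K)}\varphi'(f_0(\Gamma))F_\Gamma\,d\tau\biggr|
\le\int_{T_\Gamma}I_E(\Gamma)F_\Gamma\,d\tau
+\frac C{\kappa|I|}\biggl(\int_{T_\Gamma}I_K(\Gamma)F_\Gamma\,d\tau+t^2\biggr).
\]

\smallskip
{\bf Step 4.}
Multiply the last inequality by $\omega(x_{n+1})$, which is constant along
$\Gamma$. Sum over the curves and integrate over $u$ and $|x''|<2$. By
\eqref{eq-area},
\[
\biggl|\int_U\varphi'(f_0)\,d\mu_0\biggr|
\le W\lambda_{n+1}(E)+\frac C{\kappa|I|}\bigl(\mu_0(f_0\in I)+Wt^2\bigr).
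\]
It remains to use \eqref{eq-E} and the inequalities $|I|\ge\frac12$,
$r\le1$, and $\kappa\le1$.
\end{proof}

\section{Control of the number of exceptional values}\label{sect-count}

Kane showed that every polynomial is close to one of the form $h(p)$, where
$p$ has boundedly many components and is a submersion outside a very small
set. We use the version stated in \cite{Kane14} in terms of non-singular
decompositions. Its proof is that of the diffuse decomposition theorem of
\cite{Kane17}.

\begin{theorem}[see \cite{Kane14,Kane17}]\label{th-kane}
Let $d\in\mathbb N$ and $\zeta,b>0$. There are positive numbers $m_0$, $C$,
and $\varepsilon_0$, depending only on $d,\zeta,b$, with the following
property. For every $n$, every nonconstant $f\in\mathcal P_d(\R^n)$, and every
$\varepsilon\in(0,\varepsilon_0)$, there exist $1\le m\le m_0$,
$h\in\mathcal P_d(\R^m)$, and $p=(p_1,\ldots,p_m)$ with
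$p_j\in\mathcal P_d(\R^n)$ and $\|p_j\|_{L^2(\gamma_n)}\le1$ such that
\[
\|f-h(p)\|_{L^2(\gamma_n)}\le C\varepsilon^b\|f\|_{L^2(\gamma_n)}
\qquad\text{and}\qquad
\gamma_n\bigl(\Delta_p<\varepsilon^{2\zeta}\bigr)\le\varepsilon^b.
\]
\end{theorem}

The last inequality forces $m\le n$. We can now state the fixed-dimensional
estimate that will be localized. The constant $C$ in it depends on $n$, but
the number $N_0$ does not.

\begin{proposition}\label{prop-fixed}
Let $d\ge2$ and $\eta\in(0,1)$. There is an integer $N_0=N_0(d,\eta)\ge1$ with
the following property. Let $\mu$ be a log-concave measure on $\R^n$, let
$q\in(0,1]$, and let $f\in\mathcal P_d(\R^n)$ satisfy
$\|f\|_{L^2(\mu)}\le q^{-d}$. Then there is a set $A\subset\R$ with at most
$N_0$ points such that
\begin{equation}\label{eq-fixed}
\biggl|\int_{\R^n}g(f)\varphi'(f)\,d\mu\biggr|
\le C(n,d,\eta)\,q^{-\eta}
\biggl(q+\int_{\R^n}\frac{d\mu}{1+\dist(f,\{a,b\})}\biggr)
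\end{equation}
whenever the following three conditions hold:
\begin{enumerate}
\item $0<b-a\le4q^{-d-1}$ and $(a-1,b+1)\cap A=\emptyset$;
\item $g\colon\R\to[0,1]$ is $1$-Lipschitz, vanishes outside $[a,b]$, and all
its superlevel sets are intervals;
\item $\varphi$ is $\sqrt q$-admissible and $\|\varphi''\|_\infty\le2q^{-d}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Constants in this proof depend only on $n,d,\eta$, except for $N_0$. Put
$\zeta=\eta/5$. Let $m_0$ be the number from Theorem~\ref{th-kane} for the
exponents $\zeta$ and $2d+2$, and let $N_0$ be an integer upper bound for
$N(m,d)$, $m\le m_0$.

If $f$ is constant $\mu$-almost everywhere, we take $A$ to consist of its
value, and the left-hand side of \eqref{eq-fixed} vanishes. This side is
always at most $1$, so we may also assume that $q$ is smaller than any fixed
constant. Passing to the affine hull of the support of $\mu$ and making an
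affine change of variables, we may assume that $\mu$ is isotropic and has a
log-concave density $w$.

\smallskip
{\bf Step 1.}
We first replace $\mu$ by a measure of the type considered in
Lemma~\ref{lem-curves}. By \cite[Theorem~5.14 and Lemma~5.17]{LV},
\[
w\le C,\qquad w(x)\ge c\quad\text{for }|x|\le\tfrac19,
\qquad\mu(|x|\ge R)\le Ce^{-cR}.
\]
The lower bound implies that the coefficients of $f$ are at most $Cq^{-d}$.
Take $R=C\log(e/q)$ with a large constant, and let $K_1$ be the interior of
the convex set
\[
\{(x,z)\in\R^n\times\R\colon|x|<R,\ -\log w(x)<z<R\}.
\]
The marginal of $I_{K_1}e^{-z}\,dx\,dz$ on $\R^n$ has density
$(w-e^{-R})_+I_{\{|x|<R\}}$. It is dominated by $\mu$ and has mass at least
$1-q$. On $K_1$ we have $e^{-z}\le C$. Moreover, for a suitable constant
$z_0$, the set $K_1$ contains the ball of radius $\frac19$ centered at
$(0,z_0)$ and is contained in the concentric ball of radius $3R$.

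Map the latter ball onto $B$ by a translation and a dilation. We obtain a set
$K$ and a measure $\mu_0=I_K(x)\omega(x_{n+1})\,dx$ as in
Lemma~\ref{lem-curves}, with $r=(27R)^{-1}$ and $W=CR^{n+1}$. The polynomial
$f$ becomes $f_1(x)=f(3Rx_1,\ldots,3Rx_n)$. Since $R$ is logarithmic in $q$,
\begin{equation}\label{eq-sizes}
W/r\le Cq^{-\zeta},\qquad\|f_1\|_{L^2(\gamma_n)}\le Cq^{-d-1}.
\end{equation}
The measure $\mu\circ f^{-1}-\mu_0\circ f_1^{-1}$ is nonnegative and has mass
at most $q$.

\smallskip
{\bf Step 2.}
Apply Theorem~\ref{th-kane} to $f_1$ with $\varepsilon=q$, and put $f_0=h(p)$.
By \eqref{eq-sizes} and the equivalence of norms,
\begin{equation}\label{eq-approx}
|f_1-f_0|\le Cq^{d+1}\quad\text{on }B.
\end{equation}
Let $A$ be the set from Lemma~\ref{lem-curves}. It has at most $N_0$ points.
Take $\kappa=2^{-n}q^\zeta$ and $t=\sqrt q$. Since $2\zeta<\frac12$, the
condition $t\le c(n,d)\kappa^2$ holds for small $q$.

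The sum $\Delta_p$ has at most $2^n$ terms, so $\Delta_p<q^{2\zeta}$ outside
$\mathcal G$. The Gaussian density is bounded below on the unit ball, and
therefore
\[
\mu_0(\R^{n+1}\setminus\mathcal G)\le CWq^{2d+2}\le Cq.
\]
Lemma~\ref{lem-curves} and \eqref{eq-sizes} now give, for all intervals $I$
and $I'$ as in that lemma,
\begin{equation}\label{eq-one-interval}
\biggl|\int_{\{f_0\in I'\}}\varphi'(f_0)\,d\mu_0\biggr|
\le Cq^{-4\zeta}\biggl(q+\frac{\mu_0(f_0\in I)}{|I|}\biggr).
\end{equation}

\smallskip
{\bf Step 3.}
Put $\rho(y)=1+\dist(y,\{a,b\})$. Let $y_l$ run over the midpoint of $[a,b]$
and the points of $[a,b]$ at which $\rho$ is an integer power of
$\frac{10}9$. There are at most $C\log(2+b-a)\le Cq^{-\zeta}$ such points. Set
\[
I_l:=\bigl(y_l-\tfrac13\rho(y_l),\,y_l+\tfrac13\rho(y_l)\bigr).
\]
The middle thirds of these intervals cover $[a,b]$. By condition~(1),
$\dist(y_l,A)\ge\rho(y_l)$, so $\frac23\le|I_l|\le\dist(I_l,A)$. In addition,
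$\rho\le2|I_l|$ on $I_l$, whence
\[
\frac{\mu_0(f_0\in I_l)}{|I_l|}\le2\int\frac{d\mu_0}{\rho(f_0)}.
\]

Every superlevel set $\{g>s\}$, $0<s<1$, is a subinterval of $[a,b]$. It
splits into at most $Cq^{-\zeta}$ intervals, each contained in the middle
third of some $I_l$. Adding the estimates \eqref{eq-one-interval} and
integrating over $s$, we get
\[
\biggl|\int g(f_0)\varphi'(f_0)\,d\mu_0\biggr|
\le Cq^{-5\zeta}\biggl(q+\int\frac{d\mu_0}{\rho(f_0)}\biggr).
\]
The functions $g\varphi'$ and $1/\rho$ are bounded by $1$ and are
$3q^{-d}$-Lipschitz. By \eqref{eq-approx} and Step~1, replacing
$(\mu_0,f_0)$ by $(\mu,f)$ changes each of the two integrals by at most $Cq$.
Since $5\zeta=\eta$, this proves \eqref{eq-fixed}.
\end{proof}

\section{Proof of the main theorems}\label{sect-main}

\subsection{Localization}

We need only the following part of the theorem of Fradelizi and Gu\'edon.

\begin{theorem}[see \cite{FG} and {\cite[Section~4]{KZ}}]\label{th-loc}
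Let $K\subset\R^n$ be compact and convex, and let $u_1,\ldots,u_N$ be
continuous functions on $K$. If some log-concave measure supported in $K$
gives a nonnegative integral to every $u_j$, then so does a log-concave
measure supported in the intersection of $K$ with an affine subspace of
dimension at most $N$.
\end{theorem}

\noindent{\bf Proof of Theorem~\ref{th-main}.}
Constants in this proof depend only on $d$ and $\eta$. Dividing $f$ by $s$, we
may assume that $s=1$. Since $\sigma\le1$, we may assume that $q\le\frac14$.
Put $\nu=\mu\circ f^{-1}$.

\smallskip
{\bf Step 1.}
It suffices to treat compactly supported $\mu$. Indeed, for large $R$ the
normalized restriction of $\mu$ to $RB$ is log-concave and satisfies the
hypothesis with $2q$ in place of $q$. The function $\sigma(\nu,\cdot)$ is
nondecreasing, and the integral of each fixed test function converges as
$R\to\infty$.

We may also assume that $\int f\,d\mu=0$. Then $\Var_\mu(f)\ge1$, since
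otherwise Chebyshev's inequality would give
$\frac34\le\nu([-2,2])\le2q\le\frac12$. If $\Var_\mu(f)\ge q^{-2d}$, then
\eqref{eq-kosov} gives $\sigma(\nu,\sqrt q)\le Cq$, and we are done. Thus we
assume that
\[
1\le\|f\|_{L^2(\mu)}\le q^{-d}.
\]

Let $\varphi_0$ be $\sqrt q$-admissible, and put
\[
\varphi(y):=q^{-d}\int_0^{q^d}\varphi_0(y+z)\,dz.
\]
Then $\varphi$ is $\sqrt q$-admissible and $\|\varphi''\|_\infty\le2q^{-d}$.
The function $\frac12(\varphi_0-\varphi)$ is $q^d$-admissible, so
\eqref{eq-kosov} yields $\int(\varphi_0'-\varphi')\,d\nu\le Cq$. It remains to
bound $\int\varphi'\,d\nu$ from above.

\smallskip
{\bf Step 2.}
Let $N_0$ be the number from Proposition~\ref{prop-fixed} for the parameters
$d$ and $\eta/2$, and put $k=2N_0+1$ and $T=q^{-d-1}$. For $b\in\R$, define
\[
\chi_b(y):=\min\{1,(b-y)_+\},
\qquad
\Phi(b):=\int_\R\chi_b\varphi'\,d\nu,
\]
and let $\Lambda:=\Phi(T+1)-\Phi(-T)$. The function $\chi_{T+1}-\chi_{-T}$
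takes values in $[0,1]$ and equals $1$ on $[-T,T]$. By Chebyshev's inequality,
\[
\int_\R\varphi'\,d\nu\le\Lambda+\nu(|y|>T)\le\Lambda+q^2.
\]
We may assume that $\Lambda>0$. Since $\Phi$ is continuous, there are points
$-T=b_0<b_1<\ldots<b_k\le T+1$ such that the functions
$g_i:=\chi_{b_i}-\chi_{b_{i-1}}$ satisfy
\begin{equation}\label{eq-parts}
\int_\R g_i\varphi'\,d\nu=\frac\Lambda k,\quad i=1,\ldots,k.
\end{equation}
Each $g_i$ takes values in $[0,1]$ and vanishes outside $[b_{i-1}-1,b_i]$. If
$b_i-b_{i-1}<3$ for some $i$, then $\Lambda/k\le2q$ by the hypothesis, and we
are done. So we assume that $b_i-b_{i-1}\ge3$ for all $i$. Then every point of
$\R$ belongs to at most two of the intervals
\begin{equation}\label{eq-intervals}
(b_{i-1}-2,\,b_i+1),\quad i=1,\ldots,k.
\end{equation}

Put
\[
\Psi(y):=\sum_{i=0}^k\frac2{1+|y-b_i|}.
\]
Every interval of length $2$ has $\nu$-measure at most $q$. Covering
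$\{|y-b_i|\le1/q\}$ by such intervals, and noting that the $i$th term is at
most $2q$ elsewhere, we obtain
\begin{equation}\label{eq-Psi}
\int_\R\Psi\,d\nu\le C_1q\log(e/q).
\end{equation}

\smallskip
{\bf Step 3.}
Apply Theorem~\ref{th-loc} to the $k+2$ functions
\[
q^{-2d}-f^2,\qquad C_1q\log(e/q)-\Psi(f),\qquad
g_i(f)\varphi'(f)-\Lambda/k,\quad i=1,\ldots,k.
\]
Their integrals with respect to $\mu$ are nonnegative by Step~1,
\eqref{eq-Psi}, and \eqref{eq-parts}. We obtain a log-concave measure $\mu'$
on an affine subspace of dimension at most $k+2$ such that
\begin{equation}\label{eq-localized}
\|f\|_{L^2(\mu')}\le q^{-d},\qquad
\int\Psi(f)\,d\mu'\le C_1q\log(e/q),\qquad
\int g_i(f)\varphi'(f)\,d\mu'\ge\frac\Lambda k\quad\forall i.
\end{equation}

Apply Proposition~\ref{prop-fixed} to $\mu'$ and $f$ on this subspace. The
dimension is bounded in terms of $d$ and $\eta$, and hence so is the constant
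in \eqref{eq-fixed}. The resulting set $A$ has at most $N_0$ points, so it
meets at most $2N_0<k$ of the intervals \eqref{eq-intervals}. Choose $i$ for
which the corresponding interval is disjoint from $A$, and take
\[
a=b_{i-1}-1,\qquad b=b_i,\qquad g=g_i.
\]
Then $b-a\le2T+2\le4q^{-d-1}$, and all three conditions of the proposition are
satisfied. Moreover, $(1+\dist(y,\{a,b\}))^{-1}\le\Psi(y)$. By
\eqref{eq-fixed} and \eqref{eq-localized},
\[
\frac\Lambda k\le Cq^{-\eta/2}\bigl(q+C_1q\log(e/q)\bigr)\le Cq^{1-\eta}.
\]
Together with Steps~1 and~2, this gives
$\int\varphi_0'\,d\nu\le Cq^{1-\eta}$, as required.
\qed

\medskip

\noindent{\bf Proof of Corollary~\ref{cor-main}.}
Put $\beta_*=\frac{2\alpha}{2+\alpha}$, so that
$\frac1{\beta_*}=\frac1\alpha+\frac12$. If $M^{1/\alpha}t\ge1$, the first
estimate is trivial. Otherwise, take
\[
q=(M^{1/\alpha}t)^{\beta_*},\qquad s=(q/M)^{1/\alpha}.
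\]
Then $L(\nu,s)\le q$ and $s\sqrt q=t$. Theorem~\ref{th-main} with
$\eta=1-\beta/\beta_*$ gives the first estimate, and \eqref{eq-fourier} gives
the second.
\qed

\subsection{The planar examples}

For a small function $\psi$ on $[0,1]$ such that $x^2+\psi(x)$ is convex,
consider the convex body
\[
K_\psi:=\{(x,y)\colon0\le x\le1,\ x^2+\psi(x)\le y\le2\}.
\]
In the area-preserving coordinates $x$ and $v=y-x^2$, it is given by
$\psi(x)\le v\le2-x^2$. For $m\ge2$ and $\xi\ge1$, put
$\Theta_\xi(u):=\int_0^ue^{i\xi v^m}\,dv$. Then
\begin{equation}\label{eq-Theta}
|\Theta_\xi(u)-u|\le\frac{\xi|u|^{m+1}}{m+1},
\qquad
\Theta_\xi(2-x^2)=\Theta_\xi(1)+O(\xi^{-1})\quad\text{for }x\in[0,1].
\end{equation}
The first bound follows from $|e^{i\theta}-1|\le|\theta|$, and the second from
one integration by parts.

\medskip

\noindent{\bf Proof of Theorem~\ref{th-examples}(i).}
For a large integer $j$, set
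\[
\omega=2\pi j,\qquad\varepsilon=\omega^{-2},\qquad\xi=\varepsilon^{-m},
\qquad\delta=\omega/\xi=\varepsilon^{m-1/2},
\]
and take
\[
\psi(x)=\varepsilon\cos(\omega x),\qquad f=(y-x^2)^m+\delta x=v^m+\delta x.
\]
Since $|\psi''|\le1$, the body $K_j:=K_\psi$ is convex. Its area is $\frac53$.
Let $\nu=\mu_{K_j}\circ f^{-1}$.

By \eqref{eq-Theta} and the equality $\int_0^1e^{i\omega x}\,dx=0$,
\[
\int_{K_j}e^{i\xi f}\,dx\,dy
=\int_0^1e^{i\omega x}\bigl(\Theta_\xi(2-x^2)-\Theta_\xi(\psi(x))\bigr)\,dx
=-\frac\varepsilon2+\mathcal E,
\]
where $|\mathcal E|\le\frac\varepsilon3+O(\varepsilon^m)$. Hence
$|\widehat\nu(\xi)|\ge\varepsilon/12$ for all large $j$.

We turn to the small-ball estimate. For every $a\in\R$, the set
$\{v\colon|v^m-a|\le s\}$ has length at most $4s^{1/m}$. Integrating first in
$v$ gives $L(\nu,s)\le4s^{1/m}$. If $s\le\delta$ and $|v^m+\delta x-a|\le s$,
then $|v^m-a|\le2\delta$, and for each such $v$ the variable $x$ is confined
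to an interval of length $2s/\delta$. Thus
\[
L(\nu,s)\le\frac35\cdot\frac{2s}\delta\cdot4(2\delta)^{1/m}
\le10s\,\delta^{\frac1m-1}
\quad\text{for }s\le\delta.
\]
Since $\frac1m<\alpha\le1$, the two bounds together give
$L(\nu,s)\le10\,\delta^{\frac1m-\alpha}s^\alpha$ for all $s>0$.

Finally, put
\[
f_j:=\delta^{\frac1{m\alpha}-1}f,
\qquad
\xi_j:=\xi\,\delta^{1-\frac1{m\alpha}}
=\omega\,\delta^{-\frac1{m\alpha}}=\varepsilon^{-1/\beta_m}.
\]
Then $L(\nu_j,s)\le10s^\alpha$ for all $s>0$, and
$|\widehat\nu_j(\xi_j)|=|\widehat\nu(\xi)|\ge\frac1{12}\xi_j^{-\beta_m}$.
\qed

\medskip

\noindent{\bf Proof of Theorem~\ref{th-examples}(ii).}
Here $m=2$ and $f=v^2+x^7$. Fix a nonzero smooth function $\chi$ with
$0\le\chi\le1$ and support in $[1,2]$. For a small constant $c_0>0$ and a
rapidly decreasing sequence $r_j\le\frac14$, put
\[
\xi_j=r_j^{-8},\qquad
\psi_j(x)=c_0r_j^4\,\chi(x/r_j)\cos(\xi_jx^7),\qquad
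\psi=\sum_j\psi_j.
\]
The functions $\psi_j$ have disjoint supports, and $|\psi_j''|\le Cc_0$ with
$C$ depending only on $\chi$. Hence $K:=K_\psi$ is convex if $c_0$ is small.

By scaling, the set $\{(x,v)\colon x\ge0,\ v^2+x^7\le a\}$ has area
$Ca^{9/14}$ for $a\ge0$. This function of $a$ is concave, so
$L(\nu,s)\le Cs^{9/14}$.

Next, write $\int_Ke^{i\xi f}\,dx\,dy=T_0(\xi)-\sum_{l\ge1}T_l(\xi)$, where
\[
T_0(\xi)=\int_0^1e^{i\xi x^7}\Theta_\xi(2-x^2)\,dx,
\qquad
T_l(\xi)=\int_{r_l}^{2r_l}e^{i\xi x^7}\Theta_\xi(\psi_l(x))\,dx.
\]
By \eqref{eq-Theta} and van der Corput's lemma,
$T_0(\xi)=O(\xi^{-\frac17-\frac12})=O(\xi^{-9/14})$. For $l\ge1$, we have
$|T_l(\xi)|\le r_l^5$, and an integration by parts in $x$ gives
$|T_l(\xi)|\le C_l/\xi$, because $|\Theta_\xi'|=1$. Choosing the $r_j$
inductively, we can therefore ensure that
\[
|T_0(\xi_j)|+\sum_{l\ge1,\ l\ne j}|T_l(\xi_j)|=o(r_j^5).
\]
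On the other hand, \eqref{eq-Theta}, the substitution $x=r_jz$, and the
Riemann--Lebesgue lemma give
\[
|T_j(\xi_j)|
\ge c_0r_j^5\biggl|\int_1^2e^{iz^7/r_j}\cos(z^7/r_j)\chi(z)\,dz\biggr|
-\frac{c_0^3r_j^5}3
=c_0r_j^5\biggl(\frac12\int_1^2\chi\,dz-\frac{c_0^2}3+o(1)\biggr).
\]
For small $c_0$, the last bracket has a positive limit. Since
$r_j^5=\xi_j^{-5/8}$, the claim follows.
\qed

\section{Probability application}\label{sect-probab}

The passage from Nikolskii--Besov regularity to total variation bounds is the
standard smoothing argument of \cite{Kos}.

\medskip

\noindent{\bf Proof of Corollary~\ref{cor-tv}.}
Let $u\in C_0^\infty(\R)$ satisfy $\|u\|_\infty\le1$, and let $t\in(0,1]$. Put
\[
u_t(y):=\frac1t\int_0^tu(y+a)\,da,
\qquad
\varphi(y):=-\frac1t\int_0^t\int_y^{y+a}u(z)\,dz\,da.
\]
Then $\varphi'=u-u_t$, and $\varphi/2$ is $t$-admissible. By
Corollary~\ref{cor-main}, the expectations of $u-u_t$ at $X$ and at $Y$ are at
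most $Ct^\beta$ in absolute value, where $C=C(d,\alpha,\beta,M)$. Moreover,
$\|u_t\|_\infty\le1$ and $\|u_t'\|_\infty\le2/t$. Hence
\[
d_{\rm TV}(X,Y)\le2Ct^\beta+2t^{-1}d_{\rm KR}(X,Y).
\]
If $d_{\rm KR}(X,Y)>0$, we take
$t=\bigl(\frac12d_{\rm KR}(X,Y)\bigr)^{1/(1+\beta)}$. Otherwise the two laws
coincide.
\qed

\end{document}
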